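# Necessary and Sufficient Conditions for the Feller and Strong Feller Properties of Weakly Coupled Lévy Type Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple Lévy type operators, each having a well-posed martingale problem, through switching rates that are only assumed to be Borel measurable. The coupled martingale problem has at most one solution, and we determine when it has one. For finitely many regimes, the solution is Feller if and only if every regime is Feller and the rates have continuous local potentials. It is strong Feller if and only if every regime is strong Feller and the rates are locally of Kato class. Both characterizations are extended to countably many regimes. As an application, the strong Feller property holds whenever $(1+q_k^d)/\det a(\cdot,k)$ is locally integrable, where $q_k$ is the rate of leaving regime $k$ and $a$ is the diffusion matrix. No continuity of the coefficients is needed, and the exponent $d$ is optimal.

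**Mathematics Subject Classification.** 60J25, 60J35, 60J60, 60J76.

## 1 Introduction

Let $d\ge1$, let $\mathbb S$ be $\{1,\dots,n_0\}$ or $\{1,2,\dots\}$, and put $E=\mathbb R^d\times\mathbb S$. We study the operator
$$\mathcal Af(x,k)=\mathcal L_kf(x,k)+Q(x)f(x,k),\qquad Q(x)f(x,k)=\sum_{l\ne k}q_{kl}(x)\big(f(x,l)-f(x,k)\big),\tag{1.1}$$
where $\mathcal L_k$ acts on the variable $x$ by
$$\begin{aligned}\mathcal L_kg(x)={}&\tfrac12\operatorname{tr}\big(a(x,k)\nabla^2g(x)\big)+\langle b(x,k),\nabla g(x)\rangle\\&+\int\big(g(x+u)-g(x)-\langle\nabla g(x),u\rangle1_{\{|u|<1\}}\big)\nu(x,k,du).\end{aligned}\tag{1.2}$$
The coefficients are Borel, $a$ is symmetric and nonnegative definite, and $\nu$ is a Lévy kernel. Of the rates we ask only that they be Borel, that $q_{kl}\ge0$ for $l\ne k$, and that
$$q_k(x):=-q_{kk}(x)=\sum_{l\ne k}q_{kl}(x)<\infty .$$
They may be unbounded on compact sets. Write $D_F=D([0,\infty),F)$ for the Skorohod space, and let $Z=(X,\Lambda)$ be the coordinate process on $D_E$.

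**Definition 1.1.** A probability measure on $D_E$ is a *martingale solution for $\mathcal A$ starting from $z$* if, almost surely, $Z_0=z$ and $\int_0^tq_{\Lambda_s}(X_s)ds<\infty$ for all $t$, and if
$$M^f_t=f(Z_t)-f(Z_0)-\int_0^t\mathcal Af(Z_s)ds$$
is a local martingale for every $f\in C_c^\infty(E)$. The problem is *well-posed* if there is exactly one solution $\mathbb P^z$ for every $z$.

When $\mathcal Af$ is bounded, $M^f$ is a true martingale, so this extends the usual definition. A semigroup is called *Feller* if it preserves the bounded continuous functions. It is called *strong Feller* if, at positive times, it maps bounded Borel functions to continuous ones.

The martingale problem for one Lévy type operator goes back to Komatsu (1973) and Stroock (1975). Bounded jump perturbations are treated in Ethier and Kurtz (1986, §4.10). Our starting point is Xi and Zhu (2018), where $\mathbb S$ is finite and the rates are bounded. Their Theorem 3.6 transfers well-posedness from the $\mathcal L_k$ to $\mathcal A$. Their Theorem 4.4 gives the Feller property for Lipschitz rates and coefficients with an Osgood type modulus. Their Theorem 5.4 gives the strong Feller property under uniform ellipticity and further continuity conditions.

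Countably many regimes are considered in Xi and Zhu (2017), Xi, Yin and Zhu (2018), and Kunwai and Zhu (2020). The last of these works with local moduli of continuity for the coefficients and the rows of $Q$, and with local uniform ellipticity. For constant rates, Shao (2015) shows that a switching diffusion inherits the strong Feller property from its regimes, and proves a partial converse. Zhang (2016) obtains the inheritance for locally bounded Borel rates, assuming strong solutions and locally uniform non-explosion. Kühn and Kunze (2022) perturb strong Feller generators by lower order terms with bounded measurable coefficients. In all of these works the rates are locally bounded and, apart from Shao's partial converse, the conditions are only sufficient.

Here we find the exact conditions. Let $X^{(k)}$ be the process generated by $\mathcal L_k$. The results are simplest when $\mathbb S$ is finite and the coefficients obey the growth bound (2.7). Under the standing Assumption 1.2, and for an arbitrary Borel $Q$, they read as follows.

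* The problem for $\mathcal A$ is well-posed with a Feller solution **if and only if** every $X^{(k)}$ is Feller and $x\mapsto\mathbb E^x\int_0^t(\phi q_{kl})(X^{(k)}_s)ds$ is finite and continuous for all $l\neq k$, $t>0$ and $0\le\phi\in C_c(\mathbb R^d)$.
* It is well-posed with a strong Feller solution **if and only if** every $X^{(k)}$ is strong Feller and $q_k$ belongs to the local Kato class of $X^{(k)}$.
* Both conditions hold if $(1+q_k^d)/\det a(\cdot,k)\in L^1_{\rm loc}(\mathbb R^d)$ for every $k$.

These statements follow from Proposition 2.3 and Theorems 3.2, 4.1 and 5.1. The three theorems need no growth bound and also cover infinite $\mathbb S$. The third statement removes every continuity hypothesis from Theorem 5.4 of Xi and Zhu (2018). It also replaces both uniform ellipticity and boundedness of the rates by one integrability condition.

Several of our tools are classical. The solution is built by piecing out, as in Ikeda, Nagasawa and Watanabe (1966). The relevance of the Kato class to Feller properties of killed semigroups is well known; see Aizenman and Simon (1982), Ouhabaz et al. (1996), and Chen and Kuwae (2009). Lemma 1.5 uses an iteration of Khasminskii type, and Lemma 3.4 is the approximation of additive functionals from Dynkin (1965, Chapter VI). Deducing continuity from uniqueness and occupation estimates follows the approach of Stroock and Varadhan (1979) and Krylov (1980). The main work lies in the converse implications, which recover the regularity of each regime and each rate from the coupled semigroup.

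Section 2 treats the martingale problem and Section 3 the Feller property. Section 4 characterizes the strong Feller property. Section 5 proves the explicit criterion and its sharpness.

We write $\|\cdot\|$ for the supremum norm, $B(x,r)$ for open balls, $B_R=B(0,R)$, and $C_c^+$ for the nonnegative functions in $C_c(\mathbb R^d)$. The function $g\otimes1_k$ equals $g(x)$ at $(x,k)$ and vanishes in the other regimes. Filtrations are taken right continuous and complete.

### 1.1 Assumptions and Preliminaries

The following is in force throughout.

**Assumption 1.2.** For every $k\in\mathbb S$:

(i) $a(\cdot,k)$, $b(\cdot,k)$ and $\int(1\wedge|u|^2)\nu(\cdot,k,du)$ are locally bounded, and $\mathcal L_kg$ is bounded for every $g\in C_c^\infty(\mathbb R^d)$;

(ii) for every $x$, the martingale problem for $(\mathcal L_k,C_c^\infty(\mathbb R^d))$ has exactly one solution $\mathbb P^x_k$ on $D_{\mathbb R^d}$ starting from $x$.

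**Remark 1.3.** Xi and Zhu (2018) assume (ii) and that $\int(1\wedge|u|^2)\nu$ is bounded. Given this bound, (i) says only that $a$ and $b$ are locally bounded. This follows from Assumption 4.1 of their Feller and strong Feller theorems: take $z=\pm Me_i$ there, with $M$ large. It is not listed in their Theorem 3.6, which we therefore extend only for locally bounded $a$ and $b$.

We use the following standard consequences of Assumption 1.2; see Ethier and Kurtz (1986, §§4.3–4.6). The family $(\mathbb P_k^x)$ is Borel in $x$, is strong Markov, and has no fixed times of discontinuity. We call this process $X^{(k)}$ and its semigroup $T^k_t$. Every solution with initial law $\mu$ has law $\mathbb P^\mu_k=\int\mathbb P^x_k\,\mu(dx)$. Moreover:

**(P)** If a process $Y$ with initial law $\mu$ solves the problem for $\mathcal L_k$ up to a bounded stopping time $\sigma$, then continuing it after $\sigma$ with the law $\mathbb P_k^{Y_\sigma}$ produces a process with law $\mathbb P^\mu_k$.

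Let $K$ be compact and $O\supset K$ open. Optional stopping for a test function equal to $1$ on $K$ and supported in $O$ gives
$$\sup_{x\in K}\mathbb P^x_k\{X_s\notin O\text{ for some }s\le t\}\le Ct.\tag{1.3}$$

For Borel $v\ge0$ put
$$A^v_t=\int_0^tv(X_s)ds,\qquad U^k_tv(x)=\mathbb E^x_kA^v_t .$$
We abbreviate $A^k=A^{q_k}$ and $A^{kl}=A^{|q_{kl}|}$.

**Definition 1.4.** A Borel function $v\ge0$ belongs to the *local Kato class* $\mathcal K_k$ if $\|U^k_t(\phi v)\|\to0$ as $t\downarrow0$ for every $\phi\in C_c^+$. It belongs to $\mathcal C_k$ if $U^k_t(\phi v)$ is finite and continuous for all $t>0$ and $\phi\in C_c^+$.

Locally bounded functions belong to $\mathcal K_k$. By the Markov property, $\|U_t^k(\phi v)\|$ is subadditive in $t$. So if $v\in\mathcal K_k$, then $U^k_t(\phi v)$ is bounded and $A_t^v<\infty$ a.s. for every $t$.

**Lemma 1.5.** *A Borel function $v\ge0$ belongs to $\mathcal K_k$ if and only if*
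$$\lim_{t\downarrow0}\sup_{x\in K}\mathbb E^x_k\big[1-e^{-A^v_t}\big]=0\quad\text{for every compact }K.\tag{1.4}$$
*Moreover, $\mathcal C_k\subset\mathcal K_k$.*

*Proof.* If $\phi\in C_c^+$ equals $1$ near $K$, then (1.3) bounds the expectation in (1.4) by $Ct+U^k_t(\phi v)(x)$. Thus (1.4) holds for $v\in\mathcal K_k$. By Dini's theorem it also holds for $v\in\mathcal C_k$.

Now assume (1.4) and fix $K$ and $\varepsilon>0$. For small $t$ we have $\mathbb P^x_k\{A^v_t>\varepsilon\}\le1/2$ on $K$. Let $H=A^{1_Kv}$, which is left continuous, and let $\rho=\inf\{s:H_s>j\varepsilon\}$ for an integer $j\ge0$. Then $\{\rho<t\}=\{H_t>j\varepsilon\}$. On this event $H_\rho\le j\varepsilon$, and $X_\rho\in K$ by right continuity. The strong Markov property gives, for every $x\in\mathbb R^d$,
$$\mathbb P^x_k\{H_t>(j+1)\varepsilon\}\le\tfrac12\mathbb P^x_k\{H_t>j\varepsilon\}.$$
Hence $\|U_t^k(1_Kv)\|\le2\varepsilon$, and $v\in\mathcal K_k$. ∎

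## 2 Martingale Solution

Let $\tau_0=0$, let $\tau_1<\tau_2<\cdots$ be the jump times of $\Lambda$, and write $\tau=\tau_1$. For Borel $f\ge0$ define
$$\begin{aligned}P^{(0)}_tf(x,k)&=\mathbb E^x_k\big[e^{-A^k_t}f(X_t,k)\big],\\
P^{(n+1)}_tf(x,k)&=\sum_{l\ne k}\mathbb E^x_k\int_0^te^{-A^k_s}q_{kl}(X_s)P^{(n)}_{t-s}f(X_s,l)\,ds,\end{aligned}\tag{2.1}$$
and
$$P_t=\sum_{n\ge0}P^{(n)}_t,\qquad \pi_t(x,k)=\mathbb E^x_k\big[1-e^{-A^k_t}\big].\tag{2.2}$$
The Markov property and induction give $P^{(n)}_{s+t}=\sum_{j=0}^nP^{(j)}_sP^{(n-j)}_t$, so $P_t$ is a semigroup. Since $e^{-A^k_t}+\int_0^te^{-A^k_s}q_k(X_s)ds\le1$, induction on the partial sums gives $P_t1\le1$. Comparing both terms below with $P^{(0)}_tf$, we obtain
$$\big|P_tf(x,k)-T^k_t[f(\cdot,k)](x)\big|\le2\|f\|\,\pi_t(x,k).\tag{2.3}$$

**Theorem 2.1.** *For each $z\in E$ there is at most one martingale solution for $\mathcal A$ starting from $z$. It exists if and only if $P_t1(z)=1$ for all $t$. If this holds for every $z$, then $(X,\Lambda)$ is a strong Markov process with semigroup $P_t$.*

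We first identify an arbitrary solution up to its first switch.

**Lemma 2.2.** *Let $Z$ be a solution, on some filtered probability space, with initial law $\mu\otimes\delta_k$. For Borel $F\ge0$ on $[0,\infty)\times D_{\mathbb R^d}$, write $F_s=F(s,X_{\cdot\wedge s})$. Then for $t\ge0$ and $l\ne k$,*
$$\mathbb E[F_t;\,t<\tau]=\mathbb E^\mu_k\big[F_te^{-A^k_t}\big],\tag{2.4}$$
$$\mathbb E[F_\tau;\,\tau<\infty,\Lambda_\tau=l]=\mathbb E^\mu_k\int_0^\infty F_se^{-A^k_s}q_{kl}(X_s)\,ds.\tag{2.5}$$

*Proof. Step 1.* For $0\le g\in C_c^\infty(\mathbb R^d)$ and $f=g\otimes1_l$,
$$M^f_{t\wedge\tau}=g(X_\tau)1_{\{\tau\le t,\Lambda_\tau=l\}}-\int_0^{t\wedge\tau}(gq_{kl})(X_s)ds.$$
So the second term is the compensator of the first, and
$$\mathbb E[H_\tau(X_\tau);\,\tau<\infty,\Lambda_\tau=l]=\mathbb E\int_0^\tau H_s(X_s)q_{kl}(X_s)ds\tag{2.6}$$
whenever $H_s(y)=H'_sg(y)$ with $H'\ge0$ predictable. By a monotone class argument, (2.6) holds for every $H\ge0$ measurable for the product of the predictable and Borel $\sigma$-fields.

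One such $H_s(y)$ is $F(s,\cdot)$ evaluated at the path that equals $X$ on $[0,s)$ and $y$ on $[s,\infty)$. Hence (2.5) will follow from (2.4). Taking $H$ independent of $y$ and summing over $l$ shows also that $1_{\{\tau\le t\}}-A^k_{t\wedge\tau}$ is a martingale. Therefore
$$L_t=e^{A^k_{t\wedge\tau}}1_{\{t<\tau\}}$$
is a local martingale.

*Step 2.* The choice $f=g\otimes1_k$ shows that
$$g(X_t)1_{\{t<\tau\}}-\int_0^{t\wedge\tau}(\mathcal L_kg-q_kg)(X_s)ds$$
is a local martingale. Put $N_t=g(X_t)-\int_0^t\mathcal L_kg(X_s)ds$. Integration by parts shows that $L_tg(X_t)-\int_0^tL_s\mathcal L_kg(X_s)ds$, and then $L_tN_t$, are local martingales.

Let $\rho_n=n\wedge\inf\{t:A^k_{t\wedge\tau}\ge n\}$. When stopped at $\rho_n$, both $L$ and $LN$ are bounded. Under the probability $\mathbb Q_n=L_{\rho_n}\mathbb P$ we therefore have $\rho_n<\tau$, and $X$ solves the problem for $\mathcal L_k$ up to $\rho_n$. By (P), $X_{\cdot\wedge\rho_n}$ extends to a process $Y$ with law $\mathbb P^\mu_k$. For $t<n$ we have $\{t<\rho_n\}=\{A^k_t(Y)<n\}$. Thus
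$$\mathbb E[F_t;\,t<\tau\wedge\rho_n]=\mathbb E^{\mathbb Q_n}\big[F_te^{-A^k_t};\,t<\rho_n\big]=\mathbb E^\mu_k\big[F_te^{-A^k_t};\,A^k_t<n\big].$$
Letting $n\to\infty$ proves (2.4). ∎

*Proof of Theorem 2.1. Step 1: uniqueness.* Let $\mathbb P$ be a solution. Let $G\in\mathcal F_{\tau_n}$ be a subset of $\{\tau_n<\infty,\Lambda_{\tau_n}=k\}$ of positive probability. Under $\mathbb P(\cdot\mid G)$, the process $Z_{\tau_n+\cdot}$ is again a solution. So Lemma 2.2 determines the conditional law, given $\mathcal F_{\tau_n}$, of the path on $[\tau_n,\tau_{n+1}]$.

Since $\tau_n\to\infty$ on $D_E$, this determines $\mathbb P$. It also yields
$$\mathbb E[f(Z_t);\,\tau_n\le t<\tau_{n+1}]=P^{(n)}_tf(z),$$
so $P_t1(z)=1$. The same argument, started at an arbitrary finite stopping time, gives the strong Markov property.

*Step 2: existence.* A piece starting from $(x,k)$ is constructed as follows. Sample $Y$ with law $\mathbb P^x_k$ and write $A=A^k(Y)$. Given $Y$, choose $(\tau,\ell)$ with
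$$\mathbb P(\tau\in ds,\ \ell=l\mid Y)=e^{-A_s}q_{kl}(Y_s)ds\quad(l\neq k),\qquad\mathbb P(\tau=\infty\mid Y)=e^{-A_\infty}.$$
These probabilities sum to one unless $A$ jumps from a finite value to $+\infty$. In that case, with the remaining probability, terminate the construction at the time of that jump.

Follow $(Y,k)$ until $\tau$, start a new piece from $(Y_\tau,\ell)$, and repeat. Let $\zeta$ be the total duration. By (2.1), $\mathbb P\{\zeta\ge t\}=P_t1(z)$ for $t>0$.

Consider a piece whose termination probability is zero. Then $A_{t\wedge\tau}<\infty$. For $f\in C_c^\infty(E)$, the processes
$$f(Y_{t\wedge\tau},k)-\int_0^{t\wedge\tau}\mathcal L_kf(Y_s,k)ds$$
and
$$\big(f(Y_\tau,\ell)-f(Y_\tau,k)\big)1_{\{\tau\le t\}}-\int_0^{t\wedge\tau}Q(Y_s)f(Y_s,k)ds$$
are martingales for the filtration generated by $(Y_t,\ell1_{\{\tau\le t\}})$. For the first, this holds because the conditional law of $(\ell1_{\{\tau\le s\}})_{s\le t}$ given $Y$ depends only on $Y_{\cdot\wedge t}$. The second is a martingale even conditionally on $Y$.

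Add these two processes and sum over the pieces. If termination has probability zero, we find that $M^f_{\cdot\wedge\tau_n}$ is a martingale for each $n$. If $P_t1(z)=1$ for all $t$, then $\zeta=\infty$ a.s., and we have constructed a solution. ∎

**Proposition 2.3.** *The martingale problem for $\mathcal A$ is well-posed in each of the following cases.*

(i) *$\sup_k\|U^k_1q_k\|<\infty$. This includes uniformly bounded rates.*

(ii) *$\mathbb S$ is finite, $q_k\in\mathcal K_k$ for every $k$, and*
$$|a(x,k)|^{1/2}+|b(x,k)|\le C(1+|x|),\qquad\int(1\wedge|u|^2)\nu(x,k,du)\le C.\tag{2.7}$$

*Proof.* In both cases $A^k_t<\infty$ a.s., so there is no termination.

In case (i), Jensen's inequality shows that each piece lasts at least one unit of time with conditional probability bounded below. Hence $\zeta=\infty$.

In case (ii), Lemma 1.5 provides, for each $R$, an $h>0$ with $\pi_h\le1/2$ on $B_R\times\mathbb S$. By the conditional Borel–Cantelli lemma, $|X_{\tau_n}|\to\infty$ on $\{\zeta<\infty\}$. Take $\chi\in C_c^\infty(\mathbb R^d)$ with $1_{B_1}\le\chi\le1$, and put $\chi_m=\chi(\cdot/m)$. Apply the martingale property at $t\wedge\tau_n$ and let $n\to\infty$. This gives
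$$\mathbb E[\chi_m(X_t);\,t<\zeta]=\chi_m(x)+\mathbb E\int_0^{t\wedge\zeta}\mathcal L_{\Lambda_s}\chi_m(X_s)ds.$$
By (2.7), $\mathcal L_k\chi_m\to0$ boundedly and pointwise. Hence $\mathbb P\{t<\zeta\}=1$. ∎

## 3 Feller Property

For infinite $\mathbb S$, one implication requires that the process cannot return arbitrarily fast from remote regimes.

**Assumption 3.1.** Either $\mathbb S$ is finite, or $\limsup_{l\to\infty}\sup_{x\in K}q_{lk}(x)<\infty$ for every $k$ and every compact $K$.

**Theorem 3.2.** *Suppose that the martingale problem for $\mathcal A$ is well-posed. Consider the statements:*

(a) *every $X^{(k)}$ is Feller, and $|q_{kl}|\in\mathcal C_k$ for all $k,l\in\mathbb S$, including $l=k$;*

(b) *$z\mapsto\mathbb P^z$ is continuous for weak convergence on $D_E$;*

(c) *$(X,\Lambda)$ is Feller.*

*Then* (a) *and* (b) *are equivalent, and they imply* (c). *Under Assumption 3.1, all three are equivalent.*

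The proof uses three lemmas. The first passes from semigroups to laws on path space. The second shows that integrals of the rates behave like continuous functionals of the path. The third shows that the Feller property rules out very fast switching.

**Lemma 3.3.** *Let $(\mathbb Q^z)$ be a strong Markov family on $D_F$, where $F=\mathbb R^d$ or $E$. Suppose that its semigroup $V_t$ is Feller, and that $V_hf\to f$ locally uniformly as $h\downarrow0$ for every $f\in C_c(F)$. Then $z\mapsto\mathbb Q^z$ is weakly continuous under either of these conditions:*

(i) *whenever $z_n\to z$ and $t>0$, we have $\lim_{R\to\infty}\limsup_n\mathbb Q^{z_n}\{\sup_{s\le t}|Z_s|\ge R\}=0$;*

(ii) *$\|V_hf-f\|\to0$ for every $f\in C_c(F)$.*

*Proof.* Let $z_n\to z$. By the Feller and Markov properties, the finite-dimensional distributions converge. Covering a compact set $K$ by finitely many small balls shows that
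$$\lim_{h\downarrow0}\sup_{y\in K}\mathbb Q^y\{|Z_h-y|>\varepsilon\}=0.$$
Together with (i) and the strong Markov property, this verifies Aldous's tightness criterion. Hence $\mathbb Q^{z_n}\to\mathbb Q^z$.

It remains to deduce (i) from (ii). Choose a bounded open set $O$ with $\mathbb Q^z\{Z_s\in O\text{ for all }s\le t+1\}>1-\varepsilon$, and $f\in C_c(F)$ with $1_O\le f\le1$. Let $\sigma$ be the entrance time of the complement of $\operatorname{supp}f$, so that $f(Z_\sigma)=0$. For $h<1$, let $\sigma'$ be the first multiple of $h$ after $\sigma$. The strong Markov property gives
$$\mathbb Q^{z_n}\{\sigma\le t,\ Z_{\sigma'}\in O\}\le\eta(h):=\sup_{s\le h}\|V_sf-f\|.$$
Consequently
$$\limsup_n\mathbb Q^{z_n}\{\sigma\le t\}\le\eta(h)+\limsup_n\mathbb Q^{z_n}\{Z_{jh}\notin O\text{ for some }jh\le t+1\}\le\eta(h)+\varepsilon.$$
Letting $h\downarrow0$ proves (i). ∎

Since $\|T^k_hg-g\|\le h\|\mathcal L_kg\|$ for $g\in C_c^\infty$, the lemma shows that $x\mapsto\mathbb P^x_k$ is weakly continuous whenever $X^{(k)}$ is Feller.

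Because $\mathbb S$ is discrete, $\tau:D_E\to[0,\infty]$ is continuous, and $Z_\tau$ is continuous on $\{\tau<\infty\}$. By (2.5), $\mathbb P^z\{\tau=t\}=0$ for finite $t$.

**Lemma 3.4.** *Fix $k$, and let $(\mathbb Q^x,\theta)$ be either $(\mathbb P^x_k,\infty)$ or $(\mathbb P^{(x,k)},\tau)$. Suppose that $x\mapsto\mathbb Q^x$ is weakly continuous. Call a Borel function $v\ge0$ admissible if $\kappa(t):=\|U^k_tv\|\to0$ as $t\downarrow0$, and if*
$$v_h(x)=h^{-1}\,\mathbb E^{\mathbb Q^x}A^v_{h\wedge\theta}$$
*is continuous for every $h>0$. Then the joint law under $\mathbb Q^x$ of the path and any countable family of variables $A^v_{t\wedge\theta}$, with $v$ admissible, is weakly continuous in $x$.*

*Proof.* The semigroup $V_sg(x)=\mathbb E^{\mathbb Q^x}[g(X_s);s<\theta]$ is dominated by $T^k_s$, and $v_h=h^{-1}\int_0^hV_sv\,ds$ is bounded. For $w=v_h-v$ we have $\int_0^tV_s|w|\,ds\le2\kappa(t)$, and
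$$\Big|\int_0^rV_sw\,ds\Big|=\Big|\frac1h\int_0^h\Big(\int_r^{r+u}V_sv\,ds-\int_0^uV_sv\,ds\Big)du\Big|\le\kappa(h).$$
The Markov property now gives, for every $x$,
$$\mathbb E^{\mathbb Q^x}\big(A^{v_h}_{t\wedge\theta}-A^v_{t\wedge\theta}\big)^2=2\int_0^tV_s\Big[w\int_0^{t-s}V_rw\,dr\Big](x)\,ds\le4\kappa(t)\kappa(h).$$
Each $A^{v_h}_{t\wedge\theta}$ is a continuous function of the path, and the error tends to zero uniformly in $x$. This proves the assertion for finite families, and hence for countable ones. ∎

**Lemma 3.5.** *Suppose that Assumption 3.1 holds, that the problem for $\mathcal A$ is well-posed, and that $(X,\Lambda)$ is Feller. Then $q_k\in\mathcal K_k$ for every $k$, and $\|P_hf-f\|\to0$ for every $f\in C_c(E)$.*

*Proof.* Let $f=g\otimes1_k$ with $g\in C_c^\infty(\mathbb R^d)$ and $0\le g\le1$. In regime $k$ we have $\mathcal Af=\mathcal L_kg-q_kg$, and in regime $l\ne k$ we have $\mathcal Af=q_{lk}g$. By Assumption 3.1 there are a constant $c$ and a bounded open set $O\subset\mathbb R^d\times(\mathbb S\setminus\{k\})$ such that $\mathcal Af\le c$ off $O$. Let $\sigma$ be the entrance time of $O$. When the process starts in regime $k$, we have $\sigma\ge\tau$.

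*Step 1.* Fix $z=(x,k)$ and $\varepsilon>0$, and choose $g$ with $g(x)=1$. The functions $f_n=n\int_0^{1/n}P_sf\,ds$ are continuous, take values in $[0,1]$, and converge pointwise to $f$. They therefore converge weakly in the Banach space $C(\overline O\cup\{z\})$. By Mazur's theorem, some convex combination $\psi$ of $f_1,\dots,f_N$ satisfies
$$\psi(z)>1-\varepsilon,\qquad \psi\le1/2\ \text{ on }\overline O.$$

Let $z'=(x',k)$ and $\rho=\sigma\wedge t$. By the strong Markov property,
$$\big|\mathbb E^{z'}f_n(Z_\rho)-f_n(z')\big|=n\Big|\mathbb E^{z'}\int_{1/n}^{\rho+1/n}f(Z_s)ds-\mathbb E^{z'}\int_0^\rho f(Z_s)ds\Big|\le nt.$$
Hence
$$\mathbb P^{z'}\{\sigma\le t\}\le2\,\mathbb E^{z'}[1-\psi(Z_\rho)]\le2\big(1-\psi(z')+Nt\big).$$
Also, $f(Z_{s\wedge\sigma})-cs$ is a supermartingale and $f(Z_\tau)=0$. So $\mathbb E^{z'}[f(Z_\rho);\tau\le t]\le ct$, and therefore
$$\mathbb P^{z'}\{\tau\le t<\sigma\}\le ct+1-P_tf(z').$$
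By (2.4), $\pi_t(z')=\mathbb P^{z'}\{\tau\le t\}$. Adding the last two displays yields
$$\limsup_{z'\to z}\pi_t(z')\le2\varepsilon+(2N+c)t+1-P_tf(z).$$
The right side is less than $3\varepsilon$ for small $t$. By compactness and monotonicity in $t$, it follows that $\pi_t\to0$ locally uniformly. Lemma 1.5 gives $q_k\in\mathcal K_k$.

*Step 2.* By (2.3), $|P_hf-f|\le h\|\mathcal L_kg\|+2\pi_h$, which tends to zero locally uniformly. Choose $R$ with $\operatorname{supp}g\subset B_R$. Off the bounded open set $O'=O\cup(B_R\times\{k\})$, the function $|\mathcal Af|$ is bounded by a constant $c'$. Stopping at the entrance time of $O'$ gives
$$\|P_hf-f\|\le c'h+\sup_{s\le h}\sup_{\overline{O'}}|P_sf-f|\longrightarrow0.$$
The linear span of such functions $f$ is uniformly dense in $C_c(E)$. ∎

*Proof of Theorem 3.2.* Under Assumption 3.1, Lemmas 3.5 and 3.3 show that (c) implies (b).

*Step 1:* (b) *implies* (a). Fix $k$. The function $\pi_t(x,k)=\mathbb P^{(x,k)}\{\tau\le t\}$ is continuous in $x$ and decreases to zero as $t\downarrow0$. By Dini's theorem and Lemma 1.5, $q_k\in\mathcal K_k$.

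Let $v=\phi|q_{kl}|$ with $\phi\in C_c^+$. For $l\ne k$, (2.6) gives
$$\mathbb E^{(x,k)}A^v_{h\wedge\tau}=\mathbb E^{(x,k)}[\phi(X_\tau);\,\tau\le h,\ \Lambda_\tau=l].$$
For $l=k$ the same holds without the restriction on $\Lambda_\tau$. The right side is continuous in $x$ by (b). So $v$ is admissible for $(\mathbb P^{(x,k)},\tau)$.

Let $\Phi\ge0$ be bounded and continuous on $\mathbb R^d\times\mathbb R$, and let $\psi\in C_c^+$ with $\psi\le1$. By (2.4),
$$\mathbb E^x_k\Big[\Phi(X_t,A^v_t)\,e^{-A_t^{(1-\psi)q_k}}\Big]=\mathbb E^{(x,k)}\Big[\Phi(X_t,A^v_{t\wedge\tau})\,e^{A^{\psi q_k}_{t\wedge\tau}};\,t<\tau\Big].$$
Almost surely $\tau\ne t$, and $X$ is continuous at $t$ on $\{t<\tau\}$. So Lemma 3.4 shows that the right side is lower semicontinuous in $x$.

As $\psi\uparrow1$, the left side increases to $\mathbb E^x_k\Phi(X_t,A^v_t)$, which is therefore lower semicontinuous. Applying this also to $\|\Phi\|-\Phi$ shows that it is continuous. In particular, $X^{(k)}$ is Feller. The Markov property gives $\mathbb E^x_k(A^v_t)^2\le2\|U^k_tv\|^2$, so $U^k_tv$ is continuous by uniform integrability.

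*Step 2:* (a) *implies* (c) *and* (b). Fix $k$ and let $x_n\to x$. By Lemmas 1.5 and 3.3, we may apply Lemma 3.4 to $(\mathbb P^x_k,\infty)$ and the functions $\phi|q_{kl}|$. Tightness of $(\mathbb P^{x_n}_k)$ allows us to remove the cutoff $\phi$.

Skorohod's representation theorem now provides processes $X^n$ and $X$, with laws $\mathbb P^{x_n}_k$ and $\mathbb P^x_k$, such that almost surely
$$X^n\to X\ \text{ in }D_{\mathbb R^d},\qquad A^{kl}_r(X^n)\to A^{kl}_r(X)\ \text{ for all }l\text{ and all rational }r.\tag{3.1}$$
The limits are continuous and nondecreasing in $r$, so the second convergence is locally uniform in $r$.

Fix $R>0$ and $0\le f\in C_b(E)$, and set
$$u_j(t,z)=\mathbb E^z\Big[f(Z_t);\ \tau_j\le t<\tau_{j+1},\ \sup_{s\le t}(|X_s|\vee\Lambda_s)<R\Big].$$
This vanishes in regimes $k\ge R$. For $k<R$, put $I_s=1_{\{\sup_{r\le s}|X_r|<R\}}$. Lemma 2.2 and the strong Markov property give
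$$\begin{aligned}u_0(t,x,k)&=\mathbb E^x_k\big[e^{-A^k_t}I_tf(X_t,k)\big],\\
u_{j+1}(t,x,k)&=\sum_{l\ne k}\mathbb E^x_k\int_0^\infty1_{\{s<t\}}e^{-A^k_s}I_s\,u_j(t-s,X_s,l)\,dA^{kl}_s.\end{aligned}$$

We claim that each $u_j$ is lower semicontinuous in $(t,z)$. If $s_n\to s$ and $X$ is continuous at $s$, then (3.1) gives
$$X^n_{s_n}\to X_s,\qquad A^k_{s_n}(X^n)\to A^k_s(X),\qquad\liminf_nI_{s_n}(X^n)\ge I_s(X).\tag{3.2}$$
Fatou's lemma proves the claim for $u_0$.

For the induction step, substitute $s=\gamma_n(r):=\inf\{s:A^{kl}_s(X^n)>r\}$, which turns $dA^{kl}_s$ into $dr$. Define $\gamma$ in the same way from $X$. It is strictly increasing on $[0,A^{kl}_\infty(X))$. So for all but countably many $r$ in this interval, $\gamma_n(r)\to\gamma(r)$ and $X$ is continuous at $\gamma(r)$. Now (3.2), the induction hypothesis and Fatou's lemma prove the claim for $u_{j+1}$.

Summing over $j$, we find that
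$$z\mapsto\mathbb E^z\Big[f(Z_t);\ \sup_{s\le t}(|X_s|\vee\Lambda_s)<R\Big]\tag{3.3}$$
is lower semicontinuous. Letting $R\uparrow\infty$ shows the same for $P_tf$. Since $P_t1=1$, applying this also to $\|f\|-f$ proves (c).

Taking $f=1$ in (3.3) gives condition (i) of Lemma 3.3. The locally uniform convergence required in that lemma follows from (2.3) and Lemma 1.5. This proves (b). ∎

**Remark 3.6.** If $X^{(k)}$ is Feller, then $\mathcal C_k$ contains every continuous $v\ge0$. Together with Lemma 4.6 of Xi and Zhu (2018), this recovers their Theorem 4.4 without the Lipschitz condition on the rates. More generally, $\mathcal C_k$ then contains every locally bounded $v\ge0$ whose discontinuity set $N$ satisfies $U^k_t1_N\equiv0$ for all $t$. The class depends on the motion. It consists exactly of the nonnegative continuous functions if $\mathcal L_k=0$, and of the nonnegative locally integrable functions if $d=1$ and $\mathcal L_k=d/dx$.

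## 4 Strong Feller Property: General Case

**Theorem 4.1.** (i) *Suppose that $q_k\in\mathcal K_k$ for every $k$. Then $P_t$ is strong Feller if and only if every $X^{(k)}$ is strong Feller. Non-explosion is not required.*

(ii) *Suppose that the problem for $\mathcal A$ is well-posed. Then the following are equivalent:*

(a) *every $X^{(k)}$ is strong Feller, and $q_k\in\mathcal K_k$ for every $k$;*

(b) *$(X,\Lambda)$ is strong Feller, and $z\mapsto\mathbb P^z$ is weakly continuous.*

*Under Assumption 3.1, both are equivalent to the strong Feller property of $(X,\Lambda)$ alone.*

*Proof.* (i) Let $0<h<t$, and let $f$ on $E$ and $g$ on $\mathbb R^d$ be bounded Borel functions. By (2.3) and the semigroup property,
$$\begin{aligned}\big|P_tf(\cdot,k)-T^k_h[P_{t-h}f(\cdot,k)]\big|&\le2\|f\|\,\pi_h(\cdot,k),\\
\big|T^k_tg-P_h[(T^k_{t-h}g)\otimes1_k](\cdot,k)\big|&\le2\|g\|\,\pi_h(\cdot,k).\end{aligned}$$
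By Lemma 1.5, the right sides tend to zero locally uniformly as $h\downarrow0$. If $T^k$ is strong Feller, the first line exhibits $P_tf(\cdot,k)$ as a locally uniform limit of continuous functions. The second line gives the converse in the same way.

(ii) Assume (a). By (i), $(X,\Lambda)$ is strong Feller. For $v=\phi|q_{kl}|$ with $\phi\in C_c^+$, write
$$U^k_tv=U^k_hv+T^k_hU^k_{t-h}v.$$
The first term tends to zero uniformly, and the second is continuous. Thus $|q_{kl}|\in\mathcal C_k$, and Theorem 3.2 gives (b).

Conversely, (b) gives $q_k\in\mathcal C_k\subset\mathcal K_k$ by Theorem 3.2, and then (i) gives (a). The last assertion follows from the implication (c) ⇒ (b) of Theorem 3.2. ∎

For example, if $\mathcal L_k=\frac12\Delta$ and $d\ge3$, then $\mathcal K_k$ is the classical local Kato class of Aizenman and Simon (1982). It contains every nonnegative function in $L^p_{\rm loc}$ with $p>d/2$.

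**Example 4.2.** Assumption 3.1 cannot be dropped from the last assertions of Theorems 3.2 and 4.1. Let $d=3$, $\mathbb S=\{1,2,\dots\}$, and $\mathcal L_k=\frac12\Delta$ for all $k$. For $n\ge2$ put
$$x_n=2^{-n}e_1,\qquad r_n=4^{-n},\qquad q_{1n}=r_n^{-2}1_{B(x_n,r_n)},\qquad q_{n1}=2^nr_n^{-2}.$$
Let all other off-diagonal rates vanish. The construction of Section 2 can be run along a single Brownian path $X$. This path meets $B(x_n,r_n)$ with probability at most $r_n/|x-x_n|$, so it meets only finitely many of the balls. Given $X$, the process $\Lambda$ is therefore a finite chain with bounded rates, and the problem is well-posed.

When $\Lambda_0=1$, the function $p_n(t)=\mathbb P\{\Lambda_t=n\mid X\}$ satisfies $p_n'\le r_n^{-2}(1-2^np_n)$. Hence
$$\sup_x\mathbb P^{(x,1)}\{\Lambda_h\ne1\}\le\sum_{n\ge2}\min(hr_n^{-2},2^{-n})\longrightarrow0\quad\text{as }h\downarrow0.$$
The corresponding statement for $k\ge2$ is clear. Since $X$ is Brownian, (2.3) holds with $\mathbb P^{(x,k)}\{\Lambda_t\ne k\}$ in place of $\pi_t(x,k)$. The proof of Theorem 4.1(i) then shows that $(X,\Lambda)$ is strong Feller. However, Brownian scaling gives $\inf_nU^1_{r_n^2}q_1(x_n)>0$. Thus $q_1\notin\mathcal K_1$.

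## 5 Strong Feller Property: An Explicit Criterion

**Theorem 5.1.** *Suppose that for every $k\in\mathbb S$ and $R>0$,*
$$\int_{B_R}\frac{1+q_k(x)^d}{\det a(x,k)}\,dx<\infty.\tag{5.1}$$
*Then every $X^{(k)}$ is strong Feller, $q_k\in\mathcal K_k$ for every $k$, and $P_t$ is strong Feller. If in addition $\mathbb S$ is finite and (2.7) holds, then the problem for $\mathcal A$ is well-posed.*

**Remark 5.2.** For a single operator, Chen and Meng (2026) prove Hölder estimates that imply the strong Feller property. They allow bounded measurable coefficients, but assume uniform ellipticity and $\lim_{\delta\downarrow0}\sup_x\int_{|u|\le\delta}|u|^2\nu(x,du)=0$. Theorem 5.1 needs neither of these conditions. On the other hand, their result gives a modulus of continuity and does not require uniqueness.

Fix $k$ and drop it from the notation. Say that an operator $\mathcal L'$ of the form (1.2) is *controlled* by constants $(c_R)_{R>0}$ if, for every $R$,
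$$|a'|+|b'|+\int(1\wedge|u|^2)\nu'(\cdot,du)\le c_R\ \text{ on }B_R,\qquad \nu'(x,B_R-x)\le c_R\ \text{ for }|x|\ge R+1.$$
Assumption 1.2(i) shows that $\mathcal L$ is controlled. For the second bound, evaluate $\mathcal Lg$ for a test function with $1_{B_R}\le g\le1$ and support in $B_{R+1}$.

Let $\widehat D$ be the Skorohod space over the one-point compactification of $\mathbb R^d$. For solutions on $\widehat D$, the functions $g$ and $\mathcal L'g$ are set to zero at infinity.

We need two analytic results.

**(MA)** If $f$ is smooth and strictly positive on a closed ball $\overline B$, there is a convex $v\in C^\infty(\overline B)$ with $\det\nabla^2v=f^d$ and $v|_{\partial B}=0$ (Caffarelli, Nirenberg and Spruck, 1984). By Alexandrov's estimate, $\|v\|\le C(B)\|f\|_{L^d(B)}$.

**(K)** If $0\le f\in C_c^\infty([0,\infty)\times\mathbb R^d)$, there is a smooth $w$ with $|\nabla w|\le w\le C_d\|f\|_{L^{d+1}}$ such that
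$$\beta\,\partial_tw+\operatorname{tr}(\alpha\nabla^2w)-(\beta+\operatorname{tr}\alpha)w+(\beta\det\alpha)^{1/(d+1)}f\le0$$
for all $\beta\ge0$ and all symmetric $\alpha\ge0$. See Krylov (1980, Theorem 2.2.4), in the form given by Xie and Zhang (2017, Lemma 5.1).

The next lemma is a local form of Krylov's estimates. Xie and Zhang (2017) use (K) in a similar way for semimartingales with jumps.

**Lemma 5.3.** *Let $X$ be a solution on $\widehat D$ for a controlled operator $\mathcal L'$. For Borel functions $f\ge0$ vanishing when $x\notin B_R$,*
$$\mathbb E\int_0^t(\det a'(X_s))^{1/d}f(X_s)\,ds\le C\|f\|_{L^d},\tag{5.2}$$
$$\mathbb E\int_0^t(\det a'(X_s))^{1/(d+1)}f(s,X_s)\,ds\le C\|f\|_{L^{d+1}}.\tag{5.3}$$
*Here $C$ depends only on $d$, $t$, $R$ and the controlling constants.*

*Proof.* Take $\chi\in C_c^\infty(B_{R+2})$ with $1_{B_{R+1}}\le\chi\le1$. Suppose that $v$ is smooth on $B_{R+2}$, with $|v|+|\nabla v|\le m$ and $\nabla^2v\ge-mI$ there. Then $g=\chi v$ satisfies $|g|+|\nabla g|\le Cm$ and $\nabla^2g\ge-CmI$ on $\mathbb R^d$.

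By Taylor's formula, the jump integrand in (1.2) is at least $-Cm(1\wedge|u|^2)$. For $|x|\ge R+3$ we have $\mathcal L'g(x)\ge-m\,\nu'(x,B_{R+2}-x)$. Hence, on all of $\mathbb R^d$,
$$\mathcal L'g\ge\tfrac12\,1_{B_{R+1}}\operatorname{tr}(a'\nabla^2v)-Cm.\tag{5.4}$$

For (5.2), let $0\le f\in C_c^\infty(B_{R+1})$, and apply (MA) on $B_{R+3}$ to $f+\varepsilon$. Convexity bounds $\nabla v$ on $B_{R+2}$, so we may take $m=C\|f+\varepsilon\|_{L^d(B_{R+3})}$. The arithmetic–geometric mean inequality gives $\operatorname{tr}(a'\nabla^2v)\ge d(\det a')^{1/d}f$. Insert this and (5.4) in Dynkin's formula, and let $\varepsilon\downarrow0$.

For (5.3), let $0\le f\in C_c^\infty([0,\infty)\times B_{R+1})$, and take $v=-w$ from (K). The choices $\beta=0$ and $\alpha=0$ give $\nabla^2v\ge-wI$ and $\partial_tv\ge-w$, respectively. So (5.4) applies with $m=C\|f\|_{L^{d+1}}$. Taking $\beta=1$ and $\alpha=a'/2$ then gives
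$$(\partial_t+\mathcal L')g\ge(\det(a'/2))^{1/(d+1)}f-Cm.$$
Dynkin's formula yields (5.3).

Both inequalities extend to lower semicontinuous $f$ by monotone convergence, and then to Borel $f$ by approximation from above. ∎

Suppose that $X$ spends no time in $B_R\cap\{\det a'=0\}$. Let $\Gamma\subset[0,t]\times B_R$ be Borel, with Lebesgue measure $|\Gamma|$. Using (5.3) where $\det a'\ge\delta$ and (5.2) elsewhere, we obtain
$$\mathbb E\int_0^t1_\Gamma(s,X_s)ds\le C\Big(\frac{|\Gamma|}\delta\Big)^{\frac1{d+1}}+C\Big(\int_{B_R\cap\{\det a'<\delta\}}\frac{dx}{\det a'}\Big)^{\frac1d}.\tag{5.5}$$

**Lemma 5.4.** *Let $\mathcal L^n$ be operators controlled by common constants, with $\mathcal L^ng\to\mathcal Lg$ in $L^1_{\rm loc}$ for every $g\in C_c^\infty$. Let $\mathbb Q_n$ be solutions on $\widehat D$ for $\mathcal L^n$ starting from $x_n\to x\in\mathbb R^d$. Suppose that for all $t$ and $R$,*
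$$\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}\ \sup_{\Gamma\subset[0,t]\times B_R,\ |\Gamma|<\varepsilon}\ \mathbb E^{\mathbb Q_n}\int_0^t1_\Gamma(s,X_s)ds=0.\tag{5.6}$$
*Then, for every bounded Borel $u$ with compact support,*
$$\mathbb E^{\mathbb Q_n}\int_0^tu(s,X_s)ds\longrightarrow\mathbb E^x\int_0^tu(s,X_s)ds.$$

*Proof.* For each $g$ we have $c_g:=\sup_n\|\mathcal L^ng\|<\infty$. So $(\mathbb Q_n)$ is tight on $\widehat D$ (Ethier and Kurtz, 1986, Theorems 3.9.1 and 3.9.4). Pass to a subsequence with limit $\mathbb Q$.

The bound (5.6) is inherited by $\mathbb Q$, first for open $\Gamma$ and then, by outer regularity, for Borel $\Gamma$. By Lusin's theorem, $u$ agrees with a continuous compactly supported function outside a set of small measure. It follows that
$$\mathbb E^{\mathbb Q_n}\Big[F\int_s^tu_n(r,X_r)dr\Big]\longrightarrow\mathbb E^{\mathbb Q}\Big[F\int_s^tu(r,X_r)dr\Big].\tag{5.7}$$
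Here $F$ is any bounded, $\mathbb Q$-a.s. continuous functional, and the $u_n$ are uniformly bounded, have a common compact support, and converge to $u$ in measure. It remains to show that $\mathbb Q=\mathbb P^x$.

Take $R>|x|$ and $\chi\in C_c^+$ with $1_{B_R}\le\chi\le1$. The two processes
$$\pm\Big(g(X_t)-\int_0^t(\chi\mathcal L^ng)(X_s)ds\Big)+c_g\int_0^t(1-\chi(X_s))ds$$
are $\mathbb Q_n$-submartingales. Apply (5.7) with $u_n=\chi\mathcal L^ng$ and $F=\prod_ih_i(X_{s_i})$, where the $h_i\ge0$ are continuous and all times avoid the countably many fixed discontinuities of $\mathbb Q$. We find that the same processes, with $\mathcal L$ in place of $\mathcal L^n$, are $\mathbb Q$-submartingales.

Let $\sigma_R=R\wedge\inf\{t:X_t\notin B_R\}$. The last integral vanishes up to $\sigma_R$. So under $\mathbb Q$, the process $X$ solves the problem for $\mathcal L$ up to $\sigma_R$. If $1_{B_m}\le g_m\le1$, then $\mathcal Lg_m\to0$ boundedly on $B_R$. Hence $X_{\sigma_R}\in\mathbb R^d$ a.s.

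By (P), $X_{\cdot\wedge\sigma_R}$ has the same law under $\mathbb Q$ and $\mathbb P^x$. Since $\sigma_R\to\infty$ $\mathbb P^x$-a.s., we conclude that $\mathbb Q=\mathbb P^x$. ∎

*Proof of Theorem 5.1. Step 1.* We show that $X$ spends no time in the Lebesgue null set $\{\det a=0\}$. Let $\eta_n$ be standard mollifiers, and let $\chi_n\in C_c^\infty$ satisfy $1_{B_n}\le\chi_n\le1$. Write $\mathcal L^{[y]}$ for $\mathcal L$ with its coefficients frozen at $y$, and put
$$\mathcal L^ng(x)=\chi_n(x)\int\eta_n(x-y)\,\mathcal L^{[y]}g(x)\,dy.$$
These operators have the form (1.2) and are controlled by common constants. They map $C_c^\infty$ into $C_c$ and satisfy the positive maximum principle. Hence they have solutions $\mathbb Q_n$ on $\widehat D$ starting from $x$ (Ethier and Kurtz, 1986, Theorem 4.5.4).

The function $\mathcal L^{[y]}g$ is Lipschitz, uniformly for $y$ in compact sets. So $\mathcal L^ng-\eta_n*\mathcal Lg\to0$ locally uniformly, and $\mathcal L^ng\to\mathcal Lg$ in $L^1_{\rm loc}$.

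On $B_n$, the diffusion matrix of $\mathcal L^n$ is $a_n=\eta_n*a$. Since $1/\det$ is convex on positive definite matrices,
$$1/\det a_n\le\eta_n*(1/\det a)<\infty\quad\text{on }B_n.$$
The middle term converges in $L^1_{\rm loc}$ by (5.1). So the functions $1/\det a_n$, $n\ge R$, are uniformly integrable on $B_R$, and (5.5) gives (5.6).

By (5.2), under $\mathbb Q_n$ with $n\ge R$ the process spends no time in $B_R\cap\{\det a=0\}$. Lemma 5.4 gives the same under $\mathbb P^x$.

*Step 2.* Now (5.5) holds for $\mathcal L$, uniformly in the starting point. Apply Lemma 5.4 with $\mathcal L^n=\mathcal L$. It shows that
$$x\mapsto\mathbb E^x\int_0^tu(s,X_s)ds\tag{5.8}$$
is continuous for bounded Borel $u$ with compact support. By monotone convergence, (5.8) is lower semicontinuous for every bounded Borel $u\ge0$. Applying this also to $\|u\|-u$ shows that it is continuous.

For bounded Borel $g\ge0$, take $u(s,y)=T_{t-s}g(y)$. Then (5.8) equals $t\,T_tg(x)$. Hence $X^{(k)}$ is strong Feller.

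*Step 3.* For $t\le1$ and $M>0$, Step 1 and (5.2) give
$$\|U^k_t(1_{B_R}q_k)\|\le Mt+C\Big(\int_{B_R\cap\{q_k>M\}}\frac{q_k^d}{\det a}\,dx\Big)^{1/d},$$
with $C$ independent of $t$ and $M$. Letting $t\downarrow0$ and then $M\to\infty$ proves that $q_k\in\mathcal K_k$. Theorem 4.1(i) and Proposition 2.3 finish the proof. ∎

We close by showing that the exponents in (5.1) cannot be lowered.

**Example 5.5.** Let $d\ge2$ and $0<p<d$. We construct a well-posed problem that is not even Feller, although $a$ is bounded and uniformly elliptic, $b=\nu=0$, and the rates belong to $L^p$.

Choose $M>1$ so that $\delta=1+(d-1)/M$ satisfies $\delta p<d$. Put $x_n=2^{-n}e_1$. The balls $D_n=B(x_n,2^{-n-2})$ are disjoint. Take $0\le\chi_n\in C_c^\infty(D_n)$ equal to $1$ on $B(x_n,2^{-n-3})$. Let $G(s)=s^{2-d}$, or $G(s)=\log(1/s)$ if $d=2$. Choose $r_n<2^{-n-3}$ so small that $g_n=\chi_nG(|\cdot-x_n|)/G(r_n)$ satisfies $|\Delta g_n|\le2^{-n}$ away from $x_n$.

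Let $\rho_n\le r_n/8$ be a radius to be fixed below. Let $\vartheta_n$ be a continuous $[0,1]$-valued function that equals $1$ on $[\rho_n,r_n/2]$ and vanishes off $(\rho_n/2,r_n)$. On $D_n$ set
$$a(x)=I+(M-1)\vartheta_n(|y|)\frac{yy^T}{|y|^2},\qquad y=x-x_n,$$
and set $a=I$ elsewhere. Then $a$ is bounded, uniformly elliptic, and continuous except at the origin. By Cerutti, Escauriaza and Fabes (1991), the martingale problem for $\mathcal L=\frac12\operatorname{tr}(a\nabla^2)$ is well-posed for every such matrix.

Take a smooth nondecreasing $\gamma$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. On $B(x_n,r_n/2)$ define
$$w_n(x)=\int_{|x-x_n|}^{r_n/2}s^{1-\delta}\gamma(s/\rho_n)\,ds.$$
A direct computation gives, with $s=|x-x_n|$,
$$v_n:=-\frac{\mathcal Lw_n}{w_n(x_n)}=\frac{M\,s^{1-\delta}\gamma'(s/\rho_n)}{2\rho_n\,w_n(x_n)},\qquad 0\le v_n\le C(r_n)\,\rho_n^{-\delta}1_{\{s\le2\rho_n\}}.$$
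Extend $v_n$ by zero. Since $\delta p<d$, we can fix $\rho_n$ so that $\int v_n^p\,dx\le2^{-n}$. Let $\mathbb S=\{1,2\}$, $\mathcal L_1=\mathcal L_2=\mathcal L$, $q_{21}=0$, and $q_{12}=q:=\sum_nv_n\in L^p$.

Dynkin's formula for $g_n$ shows that, from any $x\notin D_n$, the diffusion reaches $B(x_n,r_n)$ by time $t$ with probability at most $2^{-n}t$. By the Borel–Cantelli lemma, $A^q_t<\infty$ a.s. There is at most one switch, so the problem for $\mathcal A$ is well-posed.

Let $\sigma_n$ be the exit time of $B(x_n,r_n/2)$. Dynkin's formula gives $\mathbb E^{x_n}\sigma_n\le r_n^2$ and $\mathbb E^{x_n}A^q_{\sigma_n}=1$. For every $h>0$, the Markov property yields
$$1\le\|U_hq\|\sum_{j\ge0}\mathbb P^{x_n}\{\sigma_n>jh\}\le\|U_hq\|\,(1+r_n^2/h).$$
Letting $n\to\infty$ gives $\|U_hq\|\ge1$. Since $q$ has compact support, $q\notin\mathcal K_1$. By Lemma 3.5, $(X,\Lambda)$ is not Feller.

For $d=1$, take Brownian regimes and $q_{12}=|x|^{-1}1_{\{0<|x|<1\}}$, which belongs to $L^p$ for every $p<1$. Starting from the origin, $A^1_t=\infty$ for all $t>0$ by the occupation time formula. So no solution starts from $(0,1)$.

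**Example 5.6.** Local integrability of $1/\det a$ cannot be replaced by that of $(\det a)^{-s}$ for all $s\in(0,1)$. Let $d=1$ and $b=\nu=Q=0$. Put $\ell_n=2^{-n^2-1}$ and $J_n=[2^{-n},2^{-n}+\ell_n]$. Set $a=4^{-n}\ell_n$ on $J_n$, $a(0)=0$, and $a=1$ elsewhere. Then $a^{-s}$ is locally integrable for every $s\in(0,1)$.

The origin is the only zero of $a$, and the only point near which $1/a$ is not integrable. By the Engelbert–Schmidt theorem (Karatzas and Shreve, 1991, §5.5), the problem is well-posed, and its solution is a time-changed Brownian motion absorbed at $0$.

From $2^{-n}$, the absorption time is at least $4^n$ times the average over $J_n$ of the Brownian local time accumulated before hitting $0$. By scaling, $2^n$ times this average converges in law to a strictly positive variable. So the absorption time tends to infinity in probability. Hence $T_t1_{\{0\}}(2^{-n})\to0$, whereas $T_t1_{\{0\}}(0)=1$, and the strong Feller property fails.

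## References

Aizenman, M. and Simon, B. (1982). Brownian motion and Harnack inequality for Schrödinger operators. *Comm. Pure Appl. Math.* 35, 209–273.

Caffarelli, L., Nirenberg, L. and Spruck, J. (1984). The Dirichlet problem for nonlinear second-order elliptic equations I. Monge–Ampère equation. *Comm. Pure Appl. Math.* 37, 369–402.

Cerutti, M. C., Escauriaza, L. and Fabes, E. B. (1991). Uniqueness for some diffusions with discontinuous coefficients. *Ann. Probab.* 19, 525–537.

Chen, Z.-Q. and Kuwae, K. (2009). On doubly Feller property. *Osaka J. Math.* 46, 909–930.

Chen, Z.-Q. and Meng, X. (2026). Harnack inequalities and Hölder regularities for non-local operators with diffusive components. arXiv:2612.12972.

Dynkin, E. B. (1965). *Markov Processes*, Vol. I. Springer.

Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence*. Wiley.

Ikeda, N., Nagasawa, M. and Watanabe, S. (1966). A construction of Markov processes by piecing out. *Proc. Japan Acad.* 42, 370–375.

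Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer.

Komatsu, T. (1973). Markov processes associated with certain integro-differential operators. *Osaka J. Math.* 10, 271–303.

Krylov, N. V. (1980). *Controlled Diffusion Processes*. Springer.

Kühn, F. and Kunze, M. (2022). Feller generators with measurable lower order terms. *Positivity* 26, article 85.

Kunwai, K. and Zhu, C. (2020). On Feller and strong Feller properties and irreducibility of regime-switching jump diffusion processes with countable regimes. arXiv:2002.01422.

Ouhabaz, E.-M., Stollmann, P., Sturm, K.-T. and Voigt, J. (1996). The Feller property for absorption semigroups. *J. Funct. Anal.* 138, 351–378.

Shao, J. (2015). Strong solutions and strong Feller properties for regime-switching diffusion processes in an infinite state space. arXiv:1506.08946.

Stroock, D. W. (1975). Diffusion processes associated with Lévy generators. *Z. Wahrsch. Verw. Gebiete* 32, 209–244.

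Stroock, D. W. and Varadhan, S. R. S. (1979). *Multidimensional Diffusion Processes*. Springer.

Xi, F., Yin, G. and Zhu, C. (2018). Regime-switching jump diffusions with non-Lipschitz coefficients and countably many switching states: existence and uniqueness, Feller, and strong Feller properties. arXiv:1810.08334.

Xi, F. and Zhu, C. (2017). On Feller and strong Feller properties and exponential ergodicity of regime-switching jump diffusion processes with countable regimes. arXiv:1702.01048.

Xi, F. and Zhu, C. (2018). On the martingale problem and Feller and strong Feller properties for weakly coupled Lévy type operators. *Stochastic Process. Appl.* 128; arXiv:1709.07585.

Xie, L. and Zhang, X. (2017). Ergodicity of stochastic differential equations with jumps and singular coefficients. arXiv:1705.07402.

Zhang, S.-Q. (2016). Regime-switching diffusion processes: strong solutions and strong Feller property. arXiv:1603.03619.
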